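\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title{On transcendental eigenvalues of adjacency operators\\ of locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a graph whose vertices have finite degrees, and let $F$ be a field. Summation over neighbours is then a linear operator on the space of all $F$-valued functions on the vertices. V.\,I.~Trofimov proved that if $\Gamma$ is infinite and connected and $F$ has characteristic $0$, then every element of $F$ transcendental over $\Q$ is an eigenvalue of this operator. We give a short direct proof. The finitely supported rational-valued functions form a module over a polynomial ring, the indicator of a vertex is not a torsion element, and a linear functional on the module of fractions is the required eigenfunction. The argument also shows exactly when the conclusion holds in positive characteristic.

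Bibliography: 10 titles.
\end{abstract}

\section{Introduction}
\label{s1}

All graphs in this paper are simple and undirected. We write $V=V(\Gamma)$ for the vertex set of a graph $\Gamma$ and $\Gamma(u)$ for the set of neighbours of $u\in V$. If all the sets $\Gamma(u)$ are finite, then $\Gamma$ is \emph{locally finite}. In that case its \emph{adjacency operator} $A=A_{\Gamma,F}$ over a field $F$ acts on the space $F^V$ of all functions $V\to F$ by
$$(Af)(u):=\sum_{w\in\Gamma(u)}f(w).$$
A \emph{$\lambda$-eigenfunction} is a non-zero $f\in F^V$ with $Af=\lambda f$. No growth condition is imposed on $f$.

The eigenvalues of these operators were studied by Trofimov~\cite{T1}. His principal result \cite[Theorem~6.1]{T1} says that if $\Gamma$ is infinite, locally finite and connected, and $F$ has characteristic $0$, then every $\lambda\in F$ transcendental over $\Q$ is an eigenvalue of $A_{\Gamma,\Q(\lambda)}$, and hence of $A_{\Gamma,F}$. (In~\cite{T1} the field carries an absolute value, which has no bearing on this statement.) In particular, at most countably many complex numbers fail to be eigenvalues of $A_{\Gamma,\C}$. Algebraic exceptions do occur \cite[\S\,8]{T1}, and there may be infinitely many of them~\cite{T2}.

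The proof in~\cite{T1} has three stages. First, generating functions of walks give a Green's function, there called a propagator, over the field of Laurent series $\Q((x))$, and this function has infinite support. Second, a duality theory for propagators, built on Toeplitz's theorem on infinite linear systems, yields an eigenfunction over $\Q((x))$. Third, Toeplitz's theorem is applied again to descend to $\Q(x)$. Another route, in \cite[\S\,7]{T1}, combines the same duality theory with the non-vanishing of minors of characteristic matrices. We know of no other earlier proofs.

Our aim is to obtain the eigenfunction directly over $\Q(\lambda)$, with no propagators, power series, determinants or descent. Apart from one observation on shortest walks, we need only the definition of a module of fractions and the fact that a non-zero vector is sent to $1$ by some linear functional.

These ingredients are classical. The observation on walks is the one used to show that a finite connected graph has more distinct eigenvalues than its diameter \cite[\S\,1.3]{BH}; positivity of walk counts is also the combinatorial input in~\cite{T1}. Treating an operator on an infinite-dimensional space as a module over a polynomial ring is standard~\cite{Kap}. So is viewing the solutions of a linear system as homomorphisms from a module, an idea associated with Malgrange (see~\cite{Ob}). Spectra of general row-finite matrices were studied by Ulm~\cite{U} and K\"orber~\cite{Ko}, and we claim no novelty for the algebraic step taken by itself. Our contribution is to combine these ingredients into a proof of Trofimov's theorem.

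The paper is arranged as follows. In \S\,\ref{s2} we recall modules of fractions and prove the observation on walks. In \S\,\ref{s3} we prove the theorem (Theorem~\ref{t3.1}) and then a criterion valid in every characteristic. The proof of the theorem uses nothing from the later sections. In \S\,\ref{s4} we add short proofs of the basic results of~\cite{T1} on propagators, and \S\,\ref{s5} contains examples.

We denote by $F^{(V)}$ the subspace of finitely supported functions in $F^V$, and by $\delta_u$ the indicator function of a vertex $u$. The functions $\delta_u$, $u\in V$, form a basis of $F^{(V)}$.

\section{Terminology and auxiliary results}
\label{s2}

Let $R$ be an integral domain with field of fractions $K$, and let $M$ be an $R$-module. The \emph{module of fractions} of $M$ consists of the symbols $g/r$ with $g\in M$ and $0\ne r\in R$, where $g/r=g'/r'$ means that $s(r'g-rg')=0$ for some non-zero $s\in R$. With the usual rules for fractions it is a vector space over $K$, and the map $g\mapsto g/1$ is $R$-linear (see \cite[Ch.~3]{AM}). By definition,
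\begin{equation}
\label{e2.1}
g/1=0\quad\Longleftrightarrow\quad sg=0\ \text{ for some non-zero } s\in R.
\end{equation}

For a locally finite graph $\Gamma$ and any field $F$ we have
\begin{equation}
\label{e2.2}
A\delta_u=\sum_{w\in\Gamma(u)}\delta_w\qquad(u\in V).
\end{equation}
Hence $A$ maps $F^{(V)}$ into itself. By induction on $k$, the value $(A^k\delta_v)(w)$ is the number of walks of length $k$ from $v$ to $w$, regarded as an element of $F$.

\begin{propos}
\label{p2.1}
Let $\Gamma$ be an infinite locally finite connected graph, $A=A_{\Gamma,\Q}$ and $v\in V$. Then $q(A)\delta_v\ne0$ for every non-zero $q\in\Q[x]$.
\end{propos}

\begin{proof}
Let $q$ have degree $n$ and leading coefficient $c$. Balls in $\Gamma$ are finite, while $\Gamma$ is infinite and connected, so some vertex $w$ is at distance exactly $n$ from $v$. There are no walks from $v$ to $w$ of length less than $n$, and there are $N\geq1$ of length $n$. Thus $(q(A)\delta_v)(w)=cN\ne0$.
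\end{proof}

\section{Transcendental eigenvalues}
\label{s3}

\begin{theorem}[Trofimov]
\label{t3.1}
Let $\Gamma$ be an infinite locally finite connected graph, $F$ a field of characteristic $0$, and $\lambda\in F$ transcendental over $\Q$. Then for each $v\in V$ there is a function $f\colon V\to\Q(\lambda)$ with $Af=\lambda f$ and $f(v)=1$. In particular, $\lambda$ is an eigenvalue of both $A_{\Gamma,\Q(\lambda)}$ and $A_{\Gamma,F}$.
\end{theorem}

\begin{proof}
Since $\lambda$ is transcendental, each element of $\Q[\lambda]$ equals $q(\lambda)$ for a unique $q\in\Q[x]$. Therefore the rule
$$q(\lambda)\cdot g:=q(A)g$$
makes $\Q^{(V)}$ a $\Q[\lambda]$-module. Its module of fractions $W$ is a vector space over $\Q(\lambda)$. Put $e_u:=\delta_u/1\in W$ for $u\in V$. As $\lambda$ acts on $\Q^{(V)}$ as $A$, formula \eqref{e2.2} gives
\begin{equation}
\label{e3.1}
\lambda e_u=\sum_{w\in\Gamma(u)}e_w\qquad(u\in V).
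\end{equation}
By Proposition~\ref{p2.1} and \eqref{e2.1} we have $e_v\ne0$. Choose a $\Q(\lambda)$-linear functional $\varphi\colon W\to\Q(\lambda)$ with $\varphi(e_v)=1$, and set $f(u):=\varphi(e_u)$. Then $f(v)=1$, and applying $\varphi$ to \eqref{e3.1} gives $\lambda f=Af$.
\end{proof}

\begin{remark}
\label{r3.1}
The axiom of choice is not needed to find $\varphi$. List the vertices as $v_1=v,v_2,v_3,\dots$, and delete from the spanning sequence $e_{v_1},e_{v_2},\dots$ every vector lying in the span of its predecessors. What remains is a basis of $W$ beginning with $e_v$, and $\varphi$ can be taken to be the first coordinate.
\end{remark}

The assumptions that $\Gamma$ is infinite and connected and that the characteristic is $0$ were needed only for Proposition~\ref{p2.1}. Without them, the conclusion of that proposition turns out to be a necessary and sufficient condition.

\begin{propos}
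\label{p3.1}
Let $\Gamma$ be a locally finite graph, $F$ a field with prime subfield $F_0$, and $\lambda\in F$ transcendental over $F_0$. For $v\in V$ the following conditions are equivalent:

$(i)$ $q(A)\delta_v\ne0$ for every non-zero $q\in F_0[x]$;

$(ii)$ some $\lambda$-eigenfunction $f\colon V\to F_0(\lambda)$ has $f(v)=1$;

$(iii)$ some $\lambda$-eigenfunction $f\colon V\to F$ has $f(v)\ne0$.
\end{propos}

\begin{proof}
The proof of Theorem~\ref{t3.1}, with $F_0$ in place of $\Q$, shows that $(i)$ implies $(ii)$. Clearly $(ii)$ implies $(iii)$. Given $f$ as in $(iii)$, define an $F_0$-linear map $\psi\colon F_0^{(V)}\to F$ by $\psi(\delta_u):=f(u)$. By \eqref{e2.2} we have $\psi(Ag)=\lambda\psi(g)$ for all $g$. Hence $\psi(q(A)\delta_v)=q(\lambda)f(v)\ne0$ for every non-zero $q\in F_0[x]$, which gives $(i)$.
\end{proof}

\section{Propagators}
\label{s4}

In this section $\Gamma$ is any locally finite graph, $F$ is any field and $\lambda\in F$ is arbitrary. Let $T$ be the operator $f\mapsto Af-\lambda f$ on $F^V$. Following~\cite{T1}, we call $p\in F^V$ a \emph{propagator} at $v$ if $Tp=\delta_v$.

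Although propagators were not needed above, the facts about them on which the original proof rests also follow quickly from extending linear functionals. The four statements below correspond to Theorems~4.2, 4.1, 5.2 and 5.3 of~\cite{T1}, respectively. The duality involved is well known; see~\cite{KS} for a closely related surjectivity criterion over $\C$ and for its history.

\begin{propos}
\label{p4.1}
For $v\in V$ the following statements hold.

$1)$ There is a finitely supported propagator at $v$ if and only if every $\lambda$-eigenfunction vanishes at $v$.

$2)$ There is a propagator at $v$ if and only if every finitely supported $\lambda$-eigenfunction vanishes at $v$.

$3)$ If some propagator at $v$ has infinite support, then so does some $\lambda$-eigenfunction.

$4)$ The element $\lambda$ is not an eigenvalue if and only if there is a finitely supported propagator $p_u$ at every vertex $u$. In that case $T$ is bijective on $F^V$ and on $F^{(V)}$, and $p_u(w)=p_w(u)$ for all $u,w\in V$.
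\end{propos}

\begin{proof}
Put $D:=F^{(V)}$. The pairing $\langle f,g\rangle:=\sum_u f(u)g(u)$, where $f\in F^V$ and $g\in D$, identifies $F^V$ with the dual space of $D$. Since adjacency is symmetric, $\langle Tf,g\rangle=\langle f,Tg\rangle$.

1) The solutions of $Tf=0$ are exactly the functionals vanishing on $T(D)$. All of them vanish on $\delta_v$ if and only if $\delta_v\in T(D)$.

2) We show more generally that $h\in T(F^V)$ if and only if $\langle h,g\rangle=0$ for all $g\in D\cap\ker T$; statement 2) is the case $h=\delta_v$. Necessity follows from $\langle Tf,g\rangle=\langle f,Tg\rangle$. Conversely, under this condition $Tg\mapsto\langle h,g\rangle$ is a well-defined functional on $T(D)$. Any extension of it to $D$ is an element $f\in F^V$ with $Tf=h$.

3) If there is also a finitely supported propagator at $v$, take the difference of the two. Otherwise 1) gives a $\lambda$-eigenfunction that does not vanish at $v$, and its support is infinite by 2).

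4) The equivalence follows from 1). When it holds, $T$ is injective and $T(D)=D$, while $T(F^V)=F^V$ by the general form of 2). Finally,
$$p_u(w)=\langle p_u,Tp_w\rangle=\langle Tp_u,p_w\rangle=p_w(u).\qedhere$$
\end{proof}

\begin{remark}
\label{r4.1}
Under the hypotheses of Theorem~\ref{t3.1}, statement 1) shows that no vertex has a finitely supported propagator. This is also proved in \cite[\S\,7]{T1}, by means of minors.
\end{remark}

\section{Some examples}
\label{s5}

\subsection{}
Let $\Gamma$ be the one-way infinite path $v_0,v_1,v_2,\dots$. Then $\delta_{v_n}=P_n(A)\delta_{v_0}$, where $P_0=1$, $P_1=x$ and $P_{n+1}=xP_n-P_{n-1}$. So the space $W$ in the proof of Theorem~\ref{t3.1} is one-dimensional, and for $v=v_0$ the proof returns the familiar eigenfunction $f(v_n)=P_n(\lambda)$.

\subsection{}
Let $\Gamma$ be an infinite locally finite tree. Then $N=1$ in the proof of Proposition~\ref{p2.1}, so that proof works over every field. By Proposition~\ref{p3.1}, in any characteristic, every element transcendental over the prime subfield is an eigenvalue of the adjacency operator of $\Gamma$.

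\subsection{}
The following example is taken from \cite[\S\,8.1.1]{T1}. Let $F$ have characteristic $p>0$. In an infinite locally finite connected graph, replace each vertex by $p$ copies, and join two copies whenever their originals are adjacent. For every $f$, the function $Af$ is constant on the copies of each vertex, and therefore $A^2f=0$. Thus condition $(i)$ of Proposition~\ref{p3.1} fails at every vertex with $q=x^2$, and no non-zero element of $F$ is an eigenvalue. The hypothesis on the characteristic in Theorem~\ref{t3.1} therefore cannot be dropped.

\end{document}
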